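\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\Tr{{\rm Tr\,}}
\newcommand\R{\mathbb R}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\begin{document}

\title{Lieb-Thirring inequalities with semi-classical constants in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We prove that the semi-classical bound conjectured by Lieb and Thirring for the sum of negative eigenvalues holds, for every potential and in every dimension, in the Ces\`aro mean with respect to Planck's constant. This mean is monotone, and we obtain an extension of Stubbe's monotonicity theorem to all non-critical moments $\gamma<2$. A generalised Sobolev inequality for vector-functions shows that for the sum of eigenvalues an average of order one half over the mass in a single direction is already enough, even in the presence of an arbitrary magnetic field. All constants are sharp.
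\end{abstract}

\noindent{\small {\sl Key-words:\/} Lieb-Thirring inequalities; semi-classical constants; Sobolev inequalities; sum rules. {\sl MSC (2020):\/} Primary: 35P15; Secondary: 81Q10}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $V\ge0$ be a potential on $\R^d$ and let $L_{d,\gamma}$ be the best constant in
\begin{equation}\label{LT}
\Tr(-\Delta-V)_-^\gamma\le L_{d,\gamma}\int_{\R^d}V^{\gamma+d/2}\,dx\,.
\end{equation}
The left side is the sum of $|\lambda_n|^\gamma$ over the negative eigenvalues. Weyl's asymptotic formula shows that
\[
L_{d,\gamma}\ge L^{cl}_{d,\gamma}:=\frac1{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+^\gamma\,d\xi\,.
\]
Equality holds for $\gamma\ge3/2$, see \cite{LT,AL,LW}. It fails for $\gamma<1$ in all dimensions \cite{HR}, for $\gamma<3/2$ if $d=1$, and for $\gamma=1$ if $d=2$, see \cite{LT}. Lieb and Thirring conjectured that it holds for $\gamma=1$ and $d\ge3$.

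Dolbeault, Laptev and Loss \cite{DLL} proved $L_{d,1}\le(\pi/\sqrt3)\,L^{cl}_{d,1}$ by means of a matrix form of the Sobolev inequality of Eden and Foias \cite{EF}. Read and Schulz \cite{RS} have recently lowered the factor to $2/\sqrt3$, which is optimal for $d=1$. The other one-dimensional constants were found in \cite{O}, and the two-dimensional ones for small $\gamma$ in \cite{FI}. The equality $L_{d,1}=L^{cl}_{d,1}$ for all sufficiently large $d$ was obtained in \cite{X}.

We show here that the semi-classical constant is correct \emph{on average} in all dimensions, including those cases where it is incorrect for individual potentials. For $\gamma=1$ our results read
\begin{equation}\label{cesaro}
d\int_1^\infty\Tr(-\hbar^2\Delta-V)_-\,\frac{d\hbar}{\hbar}\le L^{cl}_{d,1}\int_{\R^d}V^{1+d/2}\,dx
\end{equation}
and
\begin{equation}\label{arcsine}
\frac2\pi\int_0^{\pi/2}\Tr\big(-\Delta-\tan^2\!\theta\;\partial_1^2-V\big)_-\,\frac{d\theta}{\cos\theta}\le L^{cl}_{d,1}\int_{\R^d}V^{1+d/2}\,dx\,.
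\end{equation}
These are exactly the bounds that one gets by inserting the conjectured inequality under the integral signs. We stress that we do not prove the conjecture itself, and that we do not improve the factor $2/\sqrt3$ in the inequality without averaging.

For $a,b>0$ let
\[
dP_{a,b}(t)=\frac{t^{a-1}(1-t)^{b-1}}{B(a,b)}\,dt\,,\qquad 0<t<1\,,
\]
be the Beta distribution. For $b\le0$ we let $P_{a,b}$ be the unit mass at $t=1$. We begin with matrix-valued potentials on the line.

\begin{thm}\label{T1}
Let $\gamma>1/2$ and let $V\ge0$ be a measurable function on $\R$ with values in the Hermitian $m\times m$ matrices, such that $\Tr V^{\gamma+1/2}\in L^1(\R)$. Then
\[
\int t^{-1/2}\,\Tr\Big(-\frac1t\frac{d^2}{dx^2}-V\Big)_-^\gamma\,dP_{\gamma-\frac12,\frac32-\gamma}(t)\le L^{cl}_{1,\gamma}\int_\R\Tr V^{\gamma+1/2}\,dx\,.
\]
\end{thm}

\begin{rem}
For $\gamma\ge3/2$ there is no average, and this is the theorem of Laptev and Weidl \cite{LW}. The new range is $1/2<\gamma<3/2$.
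\end{rem}

Now take a real vector potential $\mathcal A=(a_1,\dots,a_d)\in L^2_{\rm loc}(\R^d)$ and masses $\mathbf t=(t_1,\dots,t_d)\in(0,1]^d$. Define
\[
H_{\mathbf t}(\mathcal A)=\sum_{k=1}^d t_k^{-1}(i\,\partial_k+a_k)^2-V
\]
by closing its quadratic form from $C_0^\infty(\R^d)$. Put $\gamma_k=\gamma+(k-1)/2$ and let $\mathbf P_{d,\gamma}$ be the product of the measures $P_{\gamma_k-1/2,\,3/2-\gamma_k}$, $k=1,\dots,d$. At most two masses are actually averaged, and at most one if $\gamma\ge1$.

\begin{thm}\label{T2}
Let $d\ge1$, $\gamma>1/2$ and $0\le V\in L^{\gamma+d/2}(\R^d)$. Then
\[
\int(t_1\cdots t_d)^{-1/2}\,\Tr H_{\mathbf t}(\mathcal A)_-^\gamma\;d\mathbf P_{d,\gamma}(\mathbf t)\le L^{cl}_{d,\gamma}\int_{\R^d}V^{\gamma+d/2}\,dx\,.
\]
\end{thm}

Inequality \eqref{arcsine} is the case $\gamma=1$, $\mathcal A=0$, with $t_1=\cos^2\theta$.

If there is no magnetic field, we can also average over the coupling constant, and then the mean is monotone. Let
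\[
Q(\tau)=\tau^{-p}\,\Tr(-\Delta-\tau V)_-^\gamma\,,\qquad p=\gamma+d/2\,.
\]
For $\gamma>0$, $p>1$ and $0\le V\in L^p(\R^d)$ it is known that $Q$ is bounded and that
\begin{equation}\label{weyl}
\lim_{\tau\to\infty}Q(\tau)=L^{cl}_{d,\gamma}\int_{\R^d}V^p\,dx\,,
\end{equation}
see \cite{LT} and \cite[Chapter 4]{FLW}. Stubbe \cite{S} proved that $Q$ is non-decreasing if $\gamma\ge2$.

\begin{thm}\label{T3}
Let $d\ge1$, $0<\gamma<2$, $p=\gamma+d/2>1$ and $0\le V\in L^p(\R^d)$. Then
\[
M(\tau)=\int Q(\tau t)\,dP_{p-1,\,2-\gamma}(t)
\]
is a non-decreasing function of $\tau>0$, and
\[
M(\tau)\le\lim_{\sigma\to\infty}M(\sigma)=L^{cl}_{d,\gamma}\int_{\R^d}V^p\,dx\,.
\]
\end{thm}

\begin{rem}
For $\gamma=1$ the function $M$ is the ordinary Ces\`aro mean of $Q$ in the variable $\tau^{d/2}=\hbar^{-d}$, and the bound on $M(1)$ is \eqref{cesaro}. Since $\tau M'=\frac d2(Q-M)$ in this case, we also find that the left side of \eqref{cesaro} never exceeds $\Tr(-\Delta-V)_-$.
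\end{rem}

\begin{rem}
By \eqref{weyl}, a change of variables and Fatou's lemma, the constants in Theorems \ref{T1} and \ref{T2} cannot be lowered either. Lieb's path integral estimate \cite{L} may be viewed as an earlier semi-classical bound in the mean. It uses smooth weights which extend to arbitrarily large coupling constants. The weights above involve only smaller ones, and they collapse to a point as $\gamma\uparrow3/2$ and $\gamma\uparrow2$ respectively.
\end{rem}

Below $N(H)$ is the number of negative eigenvalues of $H$. We shall use the identity
\begin{equation}\label{moment}
\gamma\int_0^\infty N(H+ec)\,c^{\gamma-1}\,dc=e^{-\gamma}\,\Tr H_-^\gamma\,,
\end{equation}
where $e>0$ is a parameter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A generalised Sobolev inequality for vector-functions on the line}

Let $U(x)$ be an $m\times n$ matrix whose columns belong to $H^1(\R,\mathbb C^m)$. For $\kappa>0$ introduce the Gram matrix and the density
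\[
\Gamma=\int_\R\big(U'^*U'+\kappa^2\,U^*U\big)\,dx\,,\qquad R(x)=U(x)\,U(x)^*\,.
\]

\begin{thm}\label{T4}
If $\Gamma<1$, then $2\kappa R(x)<1$ for all $x$ and
\[
\kappa^2\int_\R\Tr\big[R\,(1-2\kappa R)^{-1}\big]\,dx\le\Tr\artanh\Gamma\,.
\]
\end{thm}

The use of integrals over $(-\infty,x)$ in the proof is inspired by the cumulative mass of Benguria and Loss \cite{BL} and by its matrix version in \cite{RS}. We accumulate the energy instead of the mass, and in two different ways.

\begin{proof}
Let $v_\pm=U'\pm\kappa U$. Then
\[
v_\pm^*v_\pm=U'^*U'+\kappa^2\,U^*U\pm\kappa\,(U^*U)'\,,
\]
so that both $v_+^*v_+$ and $v_-^*v_-$ have integral $\Gamma$. Define
\[
X(x)=1+\Gamma-2\int_{-\infty}^xv_+^*v_+\,dy\,,\qquad Y(x)=1-\Gamma+2\int_{-\infty}^xv_-^*v_-\,dy\,.
\]
The matrix $X$ decreases from $1+\Gamma$ to $1-\Gamma$, while $Y$ increases from $1-\Gamma$ to $1+\Gamma$. Both are therefore positive definite. Their sum is
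\[
X+Y=2\,(1-2\kappa\,U^*U)\,,
\]
which proves the first assertion.

For a positive definite matrix $X$ and an $m\times n$ matrix $v$ one has
\[
\Tr\big[vX^{-1}v^*\big]=\max_z\big(2\re\Tr[vz^*]-\Tr[zXz^*]\big)\,.
\]
We apply this to the pairs $(X,v_+)$ and $(Y,-v_-)$ with the same $z$, and then optimise in $z$. Since $v_+-v_-=2\kappa U$, we get for almost every $x$
\begin{align*}
\frac d{dx}\log\frac{\det Y}{\det X}
&=2\,\Tr\big[v_+X^{-1}v_+^*\big]+2\,\Tr\big[v_-Y^{-1}v_-^*\big]\\
&\ge8\kappa^2\,\Tr\big[U(X+Y)^{-1}U^*\big]
=4\kappa^2\,\Tr\big[R\,(1-2\kappa R)^{-1}\big]\,.
\end{align*}
The integral of the left side over $\R$ equals
\[
2\log\det(1+\Gamma)-2\log\det(1-\Gamma)=4\,\Tr\artanh\Gamma\,.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaged inequalities for matrix-valued potentials and magnetic fields}

Theorem \ref{T4} is dual to the following bound on the number of eigenvalues.

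\begin{lem}\label{L1}
Let $V\ge0$ be a bounded Hermitian matrix-function which tends to zero at infinity, and let $c>0$. Then
\begin{multline}\label{base}
\int_0^\infty N\Big(-(1+e)\frac{d^2}{dx^2}+ec-V\Big)\sqrt{\frac e{1+e}}\;de\\
\le\frac1{2\sqrt c}\int_\R\Tr\big(\sqrt{V+c}-\sqrt c\,\big)^2\,dx\,.
\end{multline}
\end{lem}

For scalar potentials the eigenvalue problem behind \eqref{base} is that of the Camassa-Holm equation, and the inequality is closely related to the trace formulae for that problem, see \cite{C,EK}. The lifting to higher dimensions requires the matrix case.

\begin{proof}
Let $\kappa=\sqrt c$, $W=V+c$ and $B=-d^2/dx^2+c$. The essential spectrum of $B^{-1/2}WB^{-1/2}$ is $[0,1]$. Write its eigenvalues above $1$ as $1+e_j$. They correspond to solutions of $Wu_j=(1+e_j)Bu_j$, which we choose orthonormal with respect to the form of $B$. By the variational principle, the counting function in \eqref{base} is the number of $j$ with $e_j>e$. Hence the left side of \eqref{base} is $\sum_jG(e_j)$, where
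\[
G(e)=\int_0^e\sqrt{\frac y{1+y}}\;dy=(1+e)\,g-\artanh g\,,\qquad g=\sqrt{\frac e{1+e}}\,.
\]

Take finitely many $e_1,\dots,e_n$ with the corresponding numbers $g_j<1$, and let $U$ have the columns $\sqrt{g_j}\,u_j$. Then $\Gamma={\rm diag}(g_j)$ and
\[
\sum_{j=1}^n(1+e_j)\,g_j=\int_\R\Tr[WR]\,dx\,.
\]
With $D=1-2\kappa R>0$, Theorem \ref{T4} gives
\[
\sum_{j=1}^nG(e_j)\le\frac1{2\kappa}\int_\R\Tr\big[W-WD-\kappa^2D^{-1}+\kappa^2\big]\,dx\,.
\]
Expanding the squared Hilbert-Schmidt norm of $W^{1/2}D^{1/2}-\kappa D^{-1/2}$ we see that
\[
\Tr\big[WD+\kappa^2D^{-1}\big]\ge2\kappa\,\Tr W^{1/2}\,.
\]
Thus the last integrand is at most $\Tr(W^{1/2}-\kappa)^2$, and \eqref{base} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of \cite{LW} we may assume that $1/2<\gamma<3/2$. By the variational principle and monotone convergence, we may also assume that $V$ is bounded and has compact support.

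The right side of \eqref{base} is precisely the phase space value of its left side. Indeed, the elementary integral
\[
\int_0^a\frac{\sqrt{e\,(a-e)}}{1+e}\,de=\frac\pi2\big(\sqrt{1+a}-1\big)^2
\]
shows that for every $v\ge0$
\begin{equation}\label{phase}
\frac{(\sqrt{v+c}-\sqrt c\,)^2}{2\sqrt c}=\int_0^\infty\frac{\big|\{\xi\in\R:(1+e)\,\xi^2+ec<v\}\big|}{2\pi}\,\sqrt{\frac e{1+e}}\;de\,.
\end{equation}
We apply \eqref{phase} to the eigenvalues of $V(x)$ and integrate \eqref{base} against $\gamma\,c^{\gamma-1}dc$. By \eqref{moment} and its phase space counterpart,
\begin{multline*}
\int_0^\infty\Tr\Big(-(1+e)\frac{d^2}{dx^2}-V\Big)_-^\gamma\,\frac{e^{1/2-\gamma}}{\sqrt{1+e}}\;de\\
\le L^{cl}_{1,\gamma}\int_\R\Tr V^{\gamma+1/2}\,dx\,\int_0^\infty\frac{e^{1/2-\gamma}}{1+e}\;de\,.
\end{multline*}
The substitution $t=1/(1+e)$ turns the measure $e^{1/2-\gamma}(1+e)^{-1}de$ into $t^{\gamma-3/2}(1-t)^{1/2-\gamma}dt$. Dividing by its total mass, which is finite, we obtain the theorem.
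\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the lifting argument of \cite{LW}. First, Theorem \ref{T1} extends to bounded measurable potentials $W(x)\ge0$ whose values are operators on a separable Hilbert space. To see this, take finite rank orthogonal projections $\Pi_n\uparrow1$ and apply it to $\Pi_nW\Pi_n$. One has $\Tr(\Pi_nW\Pi_n)^{\gamma+1/2}\le\Tr W^{\gamma+1/2}$, and by the variational principle the eigenvalue moments increase to those for $W$.

Next, approximate $\mathcal A$ in $L^2_{\rm loc}$ and $V$ in $L^{\gamma+d/2}$ by smooth functions with compact support, keeping $V\ge0$. The quadratic forms converge on every finite-dimensional subspace of $C_0^\infty(\R^d)$. Hence $\Tr H_{\mathbf t}(\mathcal A)_-^\gamma$ does not exceed the lower limit of the approximating moments. By Fatou's lemma it is enough to treat smooth, compactly supported $\mathcal A$ and $V$. After a gauge transformation $a_1=0$, and the other components remain bounded together with their derivatives.

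For $d=1$ the claim is now Theorem \ref{T1}. For $d\ge2$ fix $t_2,\dots,t_d$ and let $W(x_1)$ be the negative part of the operator
\[
\sum_{k=2}^dt_k^{-1}\big(i\,\partial_k+a_k(x_1,\cdot)\big)^2-V(x_1,\cdot)\qquad\text{in }L^2(\R^{d-1})\,.
\]
It does not depend on $t_1$, and $H_{\mathbf t}(\mathcal A)\ge-t_1^{-1}\partial_1^2-W(x_1)$. Therefore
\[
\int t_1^{-1/2}\,\Tr H_{\mathbf t}(\mathcal A)_-^\gamma\,dP_{\gamma-\frac12,\frac32-\gamma}(t_1)\le L^{cl}_{1,\gamma}\int_\R\Tr W(x_1)^{\gamma+1/2}\,dx_1\,.
\]
We multiply by $(t_2\cdots t_d)^{-1/2}$ and integrate with respect to $\mathbf P_{d-1,\gamma+1/2}$. Since $L^{cl}_{1,\gamma}\,L^{cl}_{d-1,\gamma+1/2}=L^{cl}_{d,\gamma}$, induction on $d$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity with respect to the coupling constant}

Let $V\ge0$ be a bounded function on $\R^d$ with compact support. For $\varepsilon,c>0$ put
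\[
H=-\Delta+\varepsilon-V\,,\qquad B=-\Delta+c\,,\qquad T=-B^{-1/2}HB^{-1/2}\,.
\]
The bounded operator $T$ is a compact perturbation of $-(-\Delta+\varepsilon)B^{-1}$, so its essential spectrum lies in $(-\infty,-\min(1,\varepsilon/c)]$. Its positive spectrum consists of exactly $n=N(H)<\infty$ eigenvalues $e_1,\dots,e_n$, and $n$ does not depend on $c$. Let $\phi_j$ be orthonormal eigenvectors and let $u_j=B^{-1/2}\phi_j$. Then
\begin{equation}\label{pencil}
(H+e_jB)\,u_j=0\,,\qquad\|\nabla u_j\|^2+c\,\|u_j\|^2=1\,.
\end{equation}
The heart of the proof of Theorem \ref{T3} is the following inequality, in which the potential does not appear.

\begin{lem}\label{L2}
One has
\[
\sum_{j=1}^ne_j\,\|\nabla u_j\|^2\ge\frac d2\sum_{j=1}^n\big(e_j-\log(1+e_j)\big)\,.
\]
\end{lem}

We combine two sum rules. One comes from commuting with the coordinates, as in Harrell and Stubbe \cite{HS}, and the other from varying $c$. They fit together because the bounded self-adjoint operators
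\[
Z_0=\sqrt c\,B^{-1}\,,\qquad Z_a=-i\,\partial_aB^{-1}\,,\quad a=1,\dots,d\,,
\]
which are essentially Fock's stereographic coordinates in momentum space, satisfy
\begin{equation}\label{sphere}
\sum_{a=0}^dZ_a^2=B^{-1}\,.
\end{equation}
The cancellation by antisymmetry at the end of the proof also follows \cite{HS}.

\begin{proof}
Write $m_j=\|u_j\|^2=(\phi_j,B^{-1}\phi_j)$. The difference of the two sides is
\[
f(c)=\sum_{j=1}^n\Big[e_j\,(1-c\,m_j)-\frac d2\big(e_j-\log(1+e_j)\big)\Big]\,,
\]
and it does not depend on the choice of the eigenvectors. By \eqref{pencil} we have $0\le c\,m_j\le1$ and $0<e_j\le\|V\|_\infty/c$. Thus $f(c)\to0$ as $c\to\infty$, and it suffices to prove that $f'\le0$.

The operator $T$ is real analytic in $c$. By Rellich's theorem \cite[Chapter VII]{K}, near any given $c$ we can choose $e_j$ and $\phi_j$ analytic, and then $u_j$ is analytic with values in $H^1(\R^d)$. Let $S_j$ be the reduced resolvent, which equals $(e_j-T)^{-1}$ on $\ker(T-e_j)^\perp$ and zero on $\ker(T-e_j)$. It is bounded because $e_j$ is isolated. In the first two steps we omit the index $j$.

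\smallskip\noindent
{\it Step 1: variation of $c$.} Denote derivatives in $c$ by a prime and let $\psi=B^{1/2}u'$. Differentiating \eqref{pencil} gives
\[
(e-T)\,\psi=-(e'+e\,B^{-1})\,\phi\,,\qquad2\re(\phi,\psi)=-m\,.
\]
The scalar product of the first equation with $\phi$ yields
\begin{equation}\label{eprime}
e'=-e\,m\,.
\end{equation}
Consequently $\chi=(B^{-1}-m)\,\phi$ satisfies $(e-T)\psi=-e\chi$. In particular $\chi$ is orthogonal to $\ker(T-e)$, and $(\chi,\psi)=-e\,(\chi,S\chi)$. Hence
\begin{equation}\label{mprime}
m'=2\re(B^{-1}\phi,\psi)=-2e\,(\chi,S\chi)-m^2\,.
\end{equation}

\smallskip\noindent
{\it Step 2: commutation with $x_a$.} Outside the support of $V$ the function $u$ solves $(1+e)\Delta u=(\varepsilon+ec)\,u$. It decays exponentially together with its gradient, so $x_au\in H^1(\R^d)$. From \eqref{pencil} we get $(H+eB)(x_au)=-2(1+e)\,\partial_au$, that is,
\[
(e-T)\,B^{1/2}(x_au)=-2\,(1+e)\,i\,Z_a\phi\,,\qquad a=1,\dots,d\,.
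\]
Thus $Z_a\phi$ is orthogonal to $\ker(T-e)$, and
\begin{equation}\label{trk}
(Z_a\phi,SZ_a\phi)=-\frac{\re(\partial_au,x_au)}{2\,(1+e)}=\frac m{4\,(1+e)}\,.
\end{equation}

\smallskip\noindent
{\it Step 3: the sign of $f'$.} Let $\nu_j$ be the sum of the spectral measures of $T$ in the vectors $Z_0\phi_j,\dots,Z_d\phi_j$. By \eqref{sphere} its total mass is $m_j$. Since $Z_0\phi_j=\sqrt c\,(m_j\phi_j+\chi_j)$, the orthogonality relations of Steps 1 and 2 and formula \eqref{trk} show that $\nu_j(\{e_j\})=c\,m_j^2$ and
\[
\int_{y\ne e_j}\frac{d\nu_j(y)}{e_j-y}=c\,(\chi_j,S_j\chi_j)+\frac{d}{4}\,\frac{m_j}{1+e_j}\,.
\]
Using \eqref{eprime} and \eqref{mprime} we now compute
\begin{align*}
f'(c)&=\sum_{j=1}^n\Big[-2e_j\,(m_j-c\,m_j^2)+2c\,e_j^2\,(\chi_j,S_j\chi_j)+\frac d2\,\frac{e_j^2\,m_j}{1+e_j}\Big]\\
&=2\sum_{j=1}^n\int_{y\ne e_j}\Big(\frac{e_j^2}{e_j-y}-e_j\Big)\,d\nu_j(y)
=2\sum_{j=1}^n\int_{y\ne e_j}\frac{e_j\,y}{e_j-y}\,d\nu_j(y)\,.
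\end{align*}
The half-line $y>0$ contributes
\[
2\sum_{j,k\,:\,e_j\ne e_k}\frac{e_j\,e_k}{e_j-e_k}\,\sum_{a=0}^d|(\phi_k,Z_a\phi_j)|^2\,,
\]
which vanishes since the summand is antisymmetric in $j$ and $k$. On the half-line $y\le0$ the integrand is non-positive. Hence $f'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume first that $V$ is bounded and has compact support. Replace $-\Delta$ by $-\alpha\Delta$, $\alpha>0$, in both $H$ and $B$, and put
\[
\Phi(\alpha)=\sum_j\big(e_j-\log(1+e_j)\big)=\int_0^\infty N\big(-\alpha(1+e)\Delta+\varepsilon+ec-V\big)\,\frac{e\,de}{1+e}\,.
\]
The operator $T$ is norm continuous in $\alpha$ and the number of terms is locally bounded, so $\Phi$ is continuous. The number of terms is monotone in $\alpha$, and hence locally constant away from a locally finite set. Away from that set we differentiate the eigenvalue equation and find
\[
\partial_\alpha e_j=-(1+e_j)\,\|\nabla u_j\|^2\,,\qquad\text{where}\quad\alpha\|\nabla u_j\|^2+c\,\|u_j\|^2=1\,.
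\]
Lemma \ref{L2}, applied to the potential $V(\sqrt\alpha\,\cdot)$, then gives
\[
\alpha\,\Phi'(\alpha)=-\sum_je_j\,\alpha\,\|\nabla u_j\|^2\le-\frac d2\,\Phi(\alpha)\,.
\]
So $\alpha^{d/2}\Phi(\alpha)$ is non-increasing for every $c>0$. Integrating against $\gamma\,c^{\gamma-1}dc$ and using \eqref{moment}, we conclude that
\begin{equation}\label{mono}
\alpha^{d/2}\int_0^\infty\Tr\big(-\alpha(1+e)\Delta+\varepsilon-V\big)_-^\gamma\;\frac{e^{1-\gamma}}{1+e}\,de
\end{equation}
is non-increasing in $\alpha$. By monotone convergence this remains true for $\varepsilon=0$. It then extends in the same way to every $0\le V\in L^p(\R^d)$, which is the increasing limit of $\min(V,k)\,\mathbf 1_{\{|x|<k\}}$.

Finally set $\varepsilon=0$, $\tau=1/\alpha$ and $t=1/(1+e)$. The trace in \eqref{mono} equals $(\tau t)^{d/2}Q(\tau t)$, and the whole expression becomes
\[
\int_0^1Q(\tau t)\,t^{p-2}(1-t)^{1-\gamma}\,dt\,.
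\]
This is a positive constant multiple of $M(\tau)$, so $M$ is non-decreasing. Since $Q$ is bounded, the limit of $M$ follows from \eqref{weyl} by dominated convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{flushright}{\sl }\end{flushright}
\end{document}
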